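# Sharp Rates and Complete Expansions for a Generalized TCP Congestion Avoidance Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protocols in the TCP Paradigm give rise to Markov chains indexed by a packet loss probability $p$. Ott and Swanson proved that, as $p\to0$, the rescaled chains and their stationary distributions converge weakly. The limit is driven by a Poisson process or is Gaussian, according to the parameters.

We determine the error in these limit theorems for all admissible parameters. For paths on $[0,T]$ we prove upper and lower bounds that match up to constants, simultaneously in $p$ and $T$. In the Poisson case the error has order $1\wedge pT^{1/4}$. For the stationary distribution functions we prove asymptotic expansions to every order, which give the exact first-order asymptotics of the Kolmogorov and Wasserstein errors.

## 1. Introduction

A sender using TCP limits its unacknowledged data by a congestion window, which grows when a packet arrives and shrinks when one is lost. In the TCP Paradigm both changes are proportional to powers of the window. Independent losses then lead to the Markov chain on $(0,\infty)$
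$$W_{n+1}=\big(W_n+c_1W_n^\alpha(1-\chi_{n+1})-c_2W_n^\beta\chi_{n+1}\big)\vee\ell,\tag{1.1}$$
where the $\chi_n$ are iid Bernoulli$(p)$. As in Ott and Swanson [10], we assume that $c_1,c_2>0$, $\alpha<\beta\le1$ and $\ell\ge0$, with $c_2<1$ if $\beta=1$ and $\ell>0$ if $\beta<1$. Classical TCP has $\alpha=-1$ and $\beta=1$. Set
$$\gamma=\frac1{\beta-\alpha},\qquad \nu=(1-\alpha)\gamma,\qquad \tau=\frac{\nu-1}2,\qquad Z_p(t)=p^\gamma W_{\lfloor tp^{-\nu}\rfloor}.$$

For $\beta=1$, it is proved in [10] that $Z_p$ converges weakly to the solution of
$$dZ(t)=c_1Z(t)^\alpha\,dt-c_2Z(t-)\,dN(t),$$
where $N$ is a unit rate Poisson process. For $\beta<1$, let
$$b_p(y)=c_1(1-p)y^\alpha-c_2y^\beta,\qquad c_p=(c_1(1-p)/c_2)^\gamma,$$
let $\zeta_p'=b_p(\zeta_p)$, and write $\zeta=\zeta_0$. It is proved in [10] that $\xi_p=p^{-\tau}(Z_p-\zeta_p)$ converges weakly to the solution of
$$d\xi=b_0'(\zeta)\,\xi\,dt-c_2\zeta^\beta\,dB,$$
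where $B$ is a Brownian motion. When $\ell>0$, the chain has a unique stationary distribution, and [10] also proves that the rescaled stationary distributions converge. These theorems give no rates.

We find the exact order of the error on every time interval $[0,T]$, and we expand the stationary distribution functions to all orders. One consequence is that the Poisson approximation is valid precisely for $T=o(p^{-4})$, although the direct coupling of the loss times breaks down at $T\approx p^{-2}$. Another is that the stationary Gaussian approximation has error of order $p^{\tau\wedge1}$, except when $\alpha=-1$, where the order is $p^\tau$.

The closest earlier work is the following. For $\beta=1$, the limit was studied for classical TCP in [5], and its behavior as $t\to\infty$ in [1]. Ott [9] obtained a rate for the stationary distributions when $\beta=1$, using stochastic dominance. Our contribution in that case is the complete expansion and the constants it yields. Existence of stationary distributions, including for $\ell=0$, is treated in [11].

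For $\beta<1$, the chain resembles a stochastic approximation scheme with step size $p^{2\tau}$. For contractive schemes, stationary Wasserstein bounds of the order of the square root of the step size are given in [15], up to a logarithm, and in [14]. In (1.1) the coefficients can be singular and the law of the noise degenerates with $p$, and that order is not always the correct one. Pathwise Gaussian approximation of density dependent chains is due to Kurtz [7] on bounded intervals and to Prodhomme [12] on long ones. The term $p^\tau\log(T/p)$ in our upper bound is the analogue of Prodhomme's estimate, and is obtained in the same spirit.

We use several ideas from elsewhere. The control in Section 4 is a discrete relative of the Markovian pursuit of Lifshits and Setterqvist [8], and paying for a control in total variation is the device of generalized couplings [3]. The comparison of short increments in Section 5 goes back to Bártfai [2]. Formal series for invariant densities are familiar from backward error analysis [4], where they are tested against smooth functions.

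## 2. Main Results

For $\beta=1$ we compare positive paths by the Skorohod-type distance
$$d_T(x,y)=\inf_\lambda\,\sup_{t\le T}\Big(|\lambda(t)-t|+r\big(x(t),y(\lambda(t))\big)\Big),\qquad r(a,b)=|a-b|+|\log(a/b)|,$$
where $\lambda$ runs over the increasing homeomorphisms of $[0,\infty)$. For $\beta<1$ the limit is continuous, and we take $d_T(x,y)=\|x-y\|_T=\sup_{t\le T}|x(t)-y(t)|$. In both cases, let
$$K_T(X,Y)=\inf\mathbb E[1\wedge d_T(X,Y)],$$
the infimum being over all couplings. We write $f\asymp g$ if $f/g$ lies between two positive constants that depend only on the model parameters and the initial values.

**Theorem 2.1.** *Let $\beta=1$ and $Z_p(0)=Z(0)=z>0$. There is $p_0>0$ such that, for all $p\le p_0$ and $T\ge1$,*
$$K_T(Z_p,Z)\asymp1\wedge pT^{1/4}.$$

**Theorem 2.2.** *Let $\beta<1$, $\zeta_p(0)=\zeta(0)=z>0$ and $\xi_p(0)=\xi(0)=x$. There is $p_0>0$ such that, for all $p\le p_0$ and $T\ge1$,*
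$$K_T(\xi_p,\xi)\asymp1\wedge\Big(p^\tau\log(T/p)+p\sqrt{\log(1+T)}\Big).$$

Thus the Gaussian approximation is valid precisely when $\log T=o(p^{-(\tau\wedge2)})$. The constants in the upper bounds are locally uniform in $z$ and $x$, so random initial values can be treated by conditioning. For fixed $T$, Theorem 2.1 also holds without the logarithm in $r$. We use that term for the lower bound when $T$ is large.

We turn to stationary distributions. For $\beta=1$, put
$$q=(1-c_2)^{1-\alpha},\qquad u(x)=\gamma x^{1/\gamma}/c_1,\qquad U_n=u(p^\gamma W_n).$$
Let $G_0$ and $g_0$ be the distribution function and density of $\sum_{k\ge0}q^kE_k$, where the $E_k$ are independent unit exponentials. This is the stationary law of $u(Z)$.

**Theorem 2.3.** *Let $\beta=1$ and $\ell\ge0$. For small $p$, the chain $\{U_n\}$ has a stationary distribution on $(0,\infty)$. There are smooth functions $G_1,G_2,\dots$, depending only on $\alpha$ and $c_2$, with the following property. For all $k,m\ge0$ there are $C,p_0>0$ such that, for $p\le p_0$, every stationary distribution function $F_p$ satisfies*
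$$\Big|F_p(u)-\sum_{j=0}^kp^jG_j(u)\Big|\le Cp^{k+1}(u+u^{-1})^{-m},\qquad u>0.$$
*For $j\ge1$, the function $G_j$ decays faster than every power at $0$ and $\infty$. Moreover, $G_1$ is not identically zero, and it is the unique integrable solution with $G_1(0)=0$ of*
$$G_1'(u)+G_1(u)-G_1(u/q)=\tfrac12g_0'(u)+\Big(1-\frac{1-\gamma}{2u}\Big)g_0(u).\tag{2.1}$$

In particular, every real moment of $p^\gamma W$ has an expansion in powers of $p$. This extends the square root formula for TCP to all orders.

For $\beta<1$, put
$$v_p^2=\frac{\gamma c_2c_p^{\beta+1}}{2(1-p)}=v_0^2(1-p)^{\gamma(1+\alpha)},\qquad s=\frac{p^\tau v_p}{c_p},\qquad X_n=\frac{p^\gamma W_n-c_p}{p^\tau v_p}.\tag{2.2}$$
Then $s\asymp p^\tau$, and $v_0^2$ is the stationary variance of the Ornstein–Uhlenbeck limit in [10]. Let $\mathcal N$ and $\varphi$ be the standard normal distribution function and density.

**Theorem 2.4.** *Let $\beta<1$, and let $F_p$ be the stationary distribution function of $\{X_n\}$. There are polynomials $Q_j(x,p)$, depending only on $\alpha$ and $\beta$, with the following property. For all $k,m\ge0$ there are $C,p_0>0$ such that, for $p\le p_0$,*
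$$\Big|F_p(x)-\mathcal N(x)+\varphi(x)\sum_{j=1}^ks^jQ_j(x,p)\Big|\le Cs^{k+1}(1+|x|)^{-m},\qquad x\in\mathbb R.$$
*The first polynomial is*
$$Q_1(x,p)=\frac{1-\alpha-\beta}2+\frac{3+\alpha+5\beta-4p(\beta-\alpha)}{18}\,(x^2-1).$$

When $\ell>0$, the chain hits $\ell$ almost surely (see the proof of Lemma 6.1 in [10]), so its stationary distribution is purely atomic. The expansions therefore cannot hold in total variation.

As in [10], let $\eta_p$ be a stationary law of $p^\gamma W_n$ if $\beta=1$, and of $p^{-\tau}(p^\gamma W_n-c_p)$ if $\beta<1$. Let $\eta$ be the weak limit. The Kolmogorov distance $d_K$ and the Wasserstein distance $d_W$ are the $L^\infty$ and $L^1$ distances between distribution functions.

**Corollary 2.5.** *If $\beta=1$, then*
$$d_K(\eta_p,\eta)\sim p\|G_1\|_\infty,\qquad d_W(\eta_p,\eta)\sim p\|G_1\circ u\|_1.$$
*If $\beta<1$, let $\kappa=\tau$ when $\alpha=-1$ and $\kappa=\tau\wedge1$ otherwise, and put*
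$$\psi(x)=\varphi(x)\Big(\tfrac12\gamma(1+\alpha)x\,1_{\{\kappa=1\}}-\frac{v_0}{c_0}Q_1(x,0)\,1_{\{\kappa=\tau\}}\Big).$$
*Then $\psi\not\equiv0$, and*
$$d_K(\eta_p,\eta)\sim p^\kappa\|\psi\|_\infty,\qquad d_W(\eta_p,\eta)\sim p^\kappa v_0\|\psi\|_1.$$

## 3. General Definitions

Throughout, $p$ is sufficiently small, and $c,C$ denote positive constants independent of $p$ and $T$. The notation $O(p^\infty)$ means $O(p^k)$ for every $k$. We write $P$ for the transition operator of the chain in whichever coordinate is in use.

For finite functions $V,f\ge0$ and any stationary distribution $\pi$,
$$PV-V\le C-f\quad\Longrightarrow\quad\pi f\le C.\tag{3.1}$$
Indeed, $n^{-1}\sum_{k<n}P^k(f\wedge M)\le M\wedge(C+V/n)$. Integrate against $\pi$, and let $n\to\infty$ and then $M\to\infty$.

Suppose now that $\beta=1$. The process $u(Z)$ increases at unit speed and is multiplied by $q$ at the jumps of $N$. The chain $\{U_n\}$ moves by the maps
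$$f_0(u)=u(1+\gamma p/u)^{1/\gamma},\qquad f_1(u)=qu\vee p\,u(\ell),$$
with probabilities $1-p$ and $p$. Note that
$$f_0(u)=u+p+O(p^2/u)\qquad(u\ge p).\tag{3.2}$$

**Lemma 3.1.** *Let $\beta=1$, $k\ge1$, $m=k(1+|\alpha|)$ and $V(u)=u^k+u^{-m}$. For small $p$, we have $PV-V\le p(C-cV)$. Consequently $\sup_n\mathbb EV(U_n)\le V(U_0)+C$, a stationary distribution exists, and every stationary distribution satisfies $\pi V\le C$.*

**Proof.** We have $f_0(u)^{-m}-u^{-m}\le-c(1\wedge p/u)u^{-m}$. If $u\ge p$, then $f_0(u)^k-u^k\le Cpu^{k-1}$. If $u<p$, then $f_0(u)^k\le Cu^{k\alpha}\le Cp^ku^{-m}$. Also,
$$V(f_1(u))-V(u)\le-(1-q^k)u^k+q^{-m}u^{-m}+C.$$
Hence
$$PV-V\le p\big(C+Cu^{k-1}-cu^k+Cu^{-m}-c(u^{-1}\wedge p^{-1})u^{-m}\big).$$
When $u$ and $p$ are small, the last term dominates the one before it. This proves the inequality, and the moment bounds follow by iteration and (3.1). The chain is Feller and $V$ has compact sublevel sets in $(0,\infty)$, so the Krylov–Bogolyubov argument gives existence. $\square$

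## 4. Convergence of $Z_p$

This section proves Theorem 2.1. Let $E_1,E_2,\dots$ be independent unit exponentials, and put
$$\Gamma_k=p\Big\lceil\frac{E_k}{-\log(1-p)}\Big\rceil,\qquad D_k=\frac{\Gamma_k-E_k}p,\qquad t_k^p=\sum_{j\le k}\Gamma_j,\qquad t_k^0=\sum_{j\le k}E_j.$$
The $t_k^p$ are distributed as the loss times of $Z_p$, and we use them to construct $Z_p$. The $t_k^0$ are distributed as the jump times of $Z$. The $D_k$ are iid and centered, with $|D_k|\le1+E_k$.

Let $J=\min\{k:t_k^p>T\}$. Since $J-1$ is binomial with mean at most $T$, we have $\mathbb EJ\le2T$ and $\mathbb P(J\ge k)\le e^{2T+1-k}$.

At $k\approx T$, the difference $t_k^p-t_k^0$ has order $p\sqrt T$. We reduce it by adjusting the exponential gaps.

**Lemma 4.1.** *There is a predictable sequence $w_k\in[-1,1]$ such that $\tilde E_k=(1+pw_k)E_k$ and $\tilde t_k=\sum_{j\le k}\tilde E_j$ satisfy*
$$\mathbb E\max_{k\le J}|t_k^p-\tilde t_k|\le CpT^{1/4}.$$
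*Moreover, the law of $(\tilde E_k)_{k\ge1}$ is within $CpT^{1/4}$ of that of $(E_k)_{k\ge1}$ in total variation.*

**Proof.** Let $K$ be an absolute constant, chosen below, and let $R=(256\vee K^2)T^{1/4}$. Define
$$\rho(y)=(R-|y|)\vee\sqrt R,\qquad A(y)=\int_0^y\frac{4\,dy'}{\rho(y')},\qquad V=\cosh A,\qquad w=\frac{K\tanh A}{\rho}.$$
Then $|w|\le1$. Put $Y_k=(t_k^p-\tilde t_k)/p$, and take $w_k=w(Y_{k-1})$ for $k\le J$ and $w_k=0$ afterwards. Thus $Y_k=Y_{k-1}+D_k-w_kE_k$.

The derivative $V'=4\rho^{-1}\sinh A$ is locally Lipschitz, and $|V''|\le20V/\rho^2$ almost everywhere. For every $\Delta$,
$$\frac{\rho(y)}{\rho(y+\Delta)}\le1+\frac{|\Delta|}{\sqrt R},\qquad V(y+\Delta)\le V(y)e^{4|\Delta|/\sqrt R}.$$
Take $\Delta=D_1-w(y)E_1$, which has mean $-w(y)$ and satisfies $|\Delta|\le1+2E_1$. Since $\sqrt R\ge16$, Taylor's formula gives
$$\mathbb EV(y+\Delta)-V(y)\le\frac{V(y)}{\rho(y)^2}\big(C_0-4K\tanh^2A(y)\big),$$
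where $C_0$ is absolute. Choose $K$ so that $4K\tanh^21\ge C_0+1$. If $|A(y)|<1$, then $|y|<R/4$ and $V/\rho^2\le C/R^2$. In all cases, therefore,
$$\mathbb EV(y+\Delta)-V(y)\le\frac C{R^2}-\frac{V(y)}{\rho(y)^2}.$$
Now $w^2\le K^2V/\rho^2$ and $\mathbb EJ\le CR^4$. Optional stopping yields
$$\mathbb E\sum_kw_k^2\le CR^2,\qquad\mathbb P\Big(\max_{k\le J}V(Y_k)\ge a\Big)\le\frac{CR^2}a.$$
Because $A(R-\sqrt R)=2\log R$, we have $V(\pm(R+t))\ge\frac12R^2e^{4t/\sqrt R}$ for $t\ge0$. Hence $\mathbb P(\max_{k\le J}|Y_k|\ge R+t)\le Ce^{-4t/\sqrt R}$, which proves the first claim.

The sequences $(E_k)$ and $(\tilde E_k)$ generate the same filtration. Given the past, $\tilde E_k$ is exponential with mean $1+pw_k$. Its relative entropy with respect to a unit exponential is $pw_k-\log(1+pw_k)\le p^2w_k^2$. By the chain rule, the relative entropy of the whole sequence is at most $Cp^2R^2$. Pinsker's inequality gives the second claim. $\square$

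Let $\tilde Z$ start at $z$ and follow the equation for $Z$, with jump times $\tilde t_k$. Let $\lambda$ be the piecewise linear time change with $\lambda(t_k^p)=\tilde t_k$.

**Lemma 4.2.** *We have $\mathbb E\big[1\wedge\sup_{t\le T}r(Z_p(t),\tilde Z(\lambda(t)))\big]\le CpT^{1/4}$.*

**Proof.** Write $U_p=u(Z_p)$ and $\tilde U=u(\tilde Z)$. Put
$$H_k=1+E_k+1/\tilde U(\tilde t_{k-1}),\qquad H=\max_{k\le J}H_k.$$
For each fixed $j$, we have $\tilde U(\tilde t_k)\ge\frac12q^j(E_k+\dots+E_{k-j+1})$ if $k\ge j$, and $\tilde U(\tilde t_k)\ge q^ju(z)$ if $k<j$. A sum of $j$ unit exponentials has negative moments of all orders below $j$. So every moment of $H_k$ is bounded uniformly in $k$ and $p$, and
$$\mathbb EH^m\le\sum_k(\mathbb EH_k^{2m})^{1/2}\,\mathbb P(J\ge k)^{1/2}\le C_mT.\tag{4.1}$$

Suppose that $pH^3\le c_*$, where $c_*$ is a small constant. We show by induction on $k\le J$ that
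$$\delta_k:=|U_p(t_k^p)-\tilde U(\tilde t_k)|\le C_1pH^2.$$
If this holds for $k-1$, then $U_p\ge1/(2H)$ on $[t_{k-1}^p,t_k^p)$, provided $C_1c_*\le\frac12$. Use (3.2), together with $\Gamma_k\le2H$ and $|\tilde E_k-\Gamma_k|\le2pH$. These show that, on this interval,
$$|U_p-\tilde U\circ\lambda|\le\delta_{k-1}+C_2pH^2,$$
where $C_2$ does not depend on $C_1$. For small $c_*$ the floor $p\,u(\ell)$ is not reached, so at time $t_k^p$ both processes are multiplied by $q$. The induction closes with $C_1=qC_2/(1-q)$.

On $[0,T]$, both $U_p$ and $\tilde U\circ\lambda$ then lie in $[1/(2H),CH]$, and they differ by at most $CpH^2$. It follows that $r(Z_p,\tilde Z\circ\lambda)\le CpH^{3+\gamma}$. After truncation at $1$, this bound also holds when $pH^3>c_*$. Finally, (4.1) with $m=4(3+\gamma)$ gives $\mathbb EH^{3+\gamma}\le CT^{1/4}$. $\square$

**Proof of Theorem 2.1.** By Lemma 4.1, we can construct a copy of $Z$ that equals $\tilde Z$ outside an event of probability $CpT^{1/4}$. Since $\sup_{t\le T}|\lambda(t)-t|\le\max_{k\le J}|t_k^p-\tilde t_k|$, the two lemmas give the upper bound.

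For the lower bound, note that $Z$ has no jump in $[0,2]$ with probability $e^{-2}$, whereas $Z_p$ always has a jump of size at least $cp$ at time $p$. Hence $K_T\ge cp$. As $K_T$ is nondecreasing in $T$, it remains to treat $T_0\le T\le p^{-4}$, where $T_0$ is a large constant.

We construct a test function that detects the difference between the variances of $\Gamma_1$ and $E_1$. Let $M=\lfloor\sqrt{T/2}\rfloor$ and $n=M^2$. For a sequence $t=(t_k)$ with $t_0=0$, put
$$A_j(t)=\frac{t_{jM}-t_{(j-1)M}-M}{\sqrt M},\qquad m_p=\mathbb E\cos A_1(t^p),\qquad S(t)=\frac1{\sqrt M}\sum_{j=1}^M(\cos A_j(t)-m_0).$$
Then $|S(t)-S(t')|\le2\max_{k\le n}|t_k-t_k'|$.

The function $\mathbb Ee^{iy\Gamma_1}=(1+(e^{-ipy}-1)/p)^{-1}$ is analytic in $(p,y)$ near the origin, and at $p=0$ it equals $\mathbb Ee^{iyE_1}$. Therefore
$$\mathbb Ee^{iA_1(t^p)}=\exp\big(-\tfrac12(1-p)+M^{-1/2}h(p,M^{-1/2})\big)$$
for a function $h$ analytic near the origin. Differentiating in $p$ shows that $cp\le m_p-m_0\le Cp$ once $T_0$ is large.

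Fix a small $a>0$, and let $\phi_p=\mathbb E\exp(iaM^{-1/2}(\cos A_1(t^p)-m_0))$. Since $\mathbb E|A_1(t^p)-A_1(t^0)|\le Cp$,
$$\big|\phi_p-\phi_0-iaM^{-1/2}(m_p-m_0)\big|\le Ca^2p/M.$$
Also $|\phi_0-1|\le2a^2/M$ and $p\le M^{-1/2}$, so both $\phi_p$ and $\phi_0$ are within $Ca/M$ of $1$. For small $a$, each product $\phi_p^j\phi_0^{M-1-j}$ is thus within $\frac12$ of $1$. Consequently
$$\big|\mathbb Ee^{iaS(t^p)}-\mathbb Ee^{iaS(t^0)}\big|=|\phi_p^M-\phi_0^M|\ge\frac M2|\phi_p-\phi_0|\ge cp\sqrt M.$$

Now let $\Psi(t)=e^{iaS(t)}\big(1\wedge(T-1-t_n)^+\big)$. The difference $e^{iaS}-\Psi$ is Lipschitz in the maximum norm and vanishes if $t_n\le T-2$. By the inequalities of Cauchy–Schwarz, Doob and Chebyshev, its expectations at $t^p$ and $t^0$ differ by at most
$$C\,\mathbb E\Big[\max_{k\le n}|t_k^p-t_k^0|\,;\ t_n^p\vee t_n^0>T-2\Big]\le Cp\sqrt n\,T^{-1/2}\le Cp.$$
Enlarging $T_0$, we obtain
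$$|\mathbb E\Psi(t^p)-\mathbb E\Psi(t^0)|\ge cpT^{1/4}.\tag{4.2}$$

Consider an arbitrary coupling of $Z_p$ and $Z$, and now let $t^p$ and $t^0$ denote their loss times. There are at most $p^{-5}$ steps before time $T$. By Lemma 3.1 with $k=7$, the floor is reached during these steps with probability $O(p^2)$.

Off that event, the downward jumps of $\log Z_p$ on $[0,T]$ and those of $\log Z$ all equal $\log(1-c_2)$. So if $d_T(Z_p,Z)$ is below a small constant, any nearly optimal time change must carry $t_k^p$ to $t_k^0$ whenever $t_k^p\le T$. If $t_n^p\le T$, this gives $|\Psi(t^p)-\Psi(t^0)|\le Cd_T$. If $t_n^p>T$, it gives $t_n^0>T-1$, and both values of $\Psi$ vanish. The left side of (4.2) is therefore at most $C\,\mathbb E[1\wedge d_T]+Cp^2$, and the lower bound follows. $\square$

## 5. Fluctuations of $Z_p$

This section proves Theorem 2.2. Write $\varepsilon=p^\tau$, $h=p^\nu=p\varepsilon^2$ and $\Lambda=\log(T/p)$. Define
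$$\sigma_p(y)=c_2y^\beta+pc_1y^\alpha,\qquad a_p=b_p'(\zeta_p),\qquad g_p=\sigma_p(\zeta_p),\qquad\Phi_p(t,t')=\exp\int_t^{t'}a_p.$$

The point $c_p$ attracts all of $(0,\infty)$ under the flow of $b_p$, and
$$\mu_p:=-b_p'(c_p)=(\beta-\alpha)c_2c_p^{\beta-1}=\mu_0(1-p)^{-2\tau}>0.$$
So $\zeta_p$ stays in a fixed compact subset of $(0,\infty)$ and tends to $c_p$, uniformly in small $p$. It follows that $\Phi_p(t,t')\le Ce^{-c(t'-t)}$ for $t\le t'$.

The derivative $\partial_p\zeta_p$ solves $y'=a_py-c_1\zeta_p^\alpha$ with $y(0)=0$. It is therefore bounded and tends to $\partial_pc_p$, again uniformly in $p$. Thus $a_p$, $g_p$ and their $p$-derivatives are bounded and converge uniformly as $t\to\infty$. Also $g_p\ge c$ and $|g_p'|\le C$.

Put $[w]_T=|w(0)|+\sup\{|w(t)-w(t')|:t,t'\le T,\ |t-t'|\le1\}$. Gronwall's inequality on unit intervals and the bound on $\Phi_p$ show that
$$y(t)=w(t)+\int_0^ta_p\,y\quad(t\le T)\qquad\Longrightarrow\qquad\|y\|_T\le C[w]_T.\tag{5.1}$$

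We compare $\xi_p$ with $\xi$ through the Gaussian process
$$d\hat\xi_p=a_p\hat\xi_p\,dt-\sqrt{1-p}\,g_p\,dB,\qquad\hat\xi_p(0)=x,$$
so that $\hat\xi_0=\xi$. For a deterministic integrand $|H|\le1$, Gaussian tail bounds on unit intervals give $\mathbb E[\int H\,dB]_T\le C\sqrt{\log(1+T)}$. Applying (5.1) first to $\xi$ and then to $\hat\xi_p-\xi$, we get
$$\mathbb E\|\xi\|_T\le C\sqrt{\log(1+T)},\qquad\mathbb E\|\hat\xi_p-\xi\|_T\le Cp\sqrt{\log(1+T)}.\tag{5.2}$$

We need the following case of Sakhanenko's theorem [13], stated as Theorem 1 in [16]. If $Y_1,\dots,Y_n$ are independent, centered and bounded by $1$, they can be coupled with independent centered Gaussians $Y_j'$ of the same variances so that
$$\mathbb E\exp\Big(c\max_{k\le n}\Big|\sum_{j\le k}(Y_j-Y_j')\Big|\Big)\le1+\Big(\sum_j\mathbb EY_j^2\Big)^{1/2},\tag{5.3}$$
where $c>0$ is absolute.

**Lemma 5.1.** *There is a coupling with $\mathbb E[1\wedge\|\xi_p-\hat\xi_p\|_T]\le C(1\wedge\varepsilon\Lambda)$.*

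**Proof.** We may assume that $\varepsilon\Lambda\le1$. Let $B_p(t)=\varepsilon\sum_{j\le t/h}(\chi_j-p)$. Apply (5.3) and Jensen's inequality, and interpolate the Gaussian sums to a Brownian motion. This gives
$$\mathbb E\|B_p-\sqrt{1-p}\,B\|_T\le C\varepsilon\log(2+T/\varepsilon^2)+C\sqrt{h\log(2+T/h)}\le C\varepsilon\Lambda.\tag{5.4}$$

If $H$ is predictable and $|H|\le1$, then $\int H\,dB_p$ has jumps at most $\varepsilon$. Its predictable quadratic variation over an interval of length $2$ is at most $3$. By Freedman's inequality [6], it moves by $y$ from its initial value during such an interval with probability at most $2\exp(-y^2/(6+2\varepsilon y))$. Taking $y$ to be a large multiple of $\sqrt\Lambda$ and using a union bound, we obtain
$$\mathbb P\Big(\big[\textstyle\int H\,dB_p\big]_T>C\sqrt\Lambda\Big)\le\varepsilon.\tag{5.5}$$

Let $\vartheta=T\wedge\inf\{t:|\xi_p(t)|\ge K\sqrt\Lambda\}$, with $K$ chosen below. Since $\varepsilon\sqrt\Lambda\le\sqrt\varepsilon$, the process $Z_p$ stays in a fixed compact subset of $(0,\infty)$ up to time $\vartheta$, and the floor is not reached. A step of $Z_p$ from $y$ then equals $hb_p(y)-\varepsilon^2\sigma_p(y)(\chi-p)$. Hence, for $t\le\vartheta$,
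$$\xi_p(t)=x+\int_0^ta_p\xi_p-\int_0^tg_p\,dB_p+R(t),$$
where
$$R(t)=\frac1\varepsilon\int_0^t\big(b_p(Z_p)-b_p(\zeta_p)-\varepsilon a_p\xi_p\big)-\int_0^t\big(\sigma_p(Z_p(\cdot-))-g_p\big)\,dB_p-\frac{t-h\lfloor t/h\rfloor}\varepsilon\,b_p(Z_p(t)).$$
The first integrand is $O(K^2\varepsilon^2\Lambda)$, the second is $O(K\varepsilon\sqrt\Lambda)$, and the last term is $O(p\varepsilon)$. By (5.5), outside an event of probability $2\varepsilon$,
$$[R]_\vartheta\le CK^2\varepsilon\Lambda,\qquad\big[\textstyle\int g_p\,dB_p\big]_T\le C\sqrt\Lambda.$$
Then (5.1) gives $\|\xi_p\|_\vartheta\le C_1\sqrt\Lambda+CK^2\varepsilon\Lambda$, where $C_1\ge1$ does not depend on $K$. With $K=2C_1$ and $p$ small, this is less than $K\sqrt\Lambda$, so $\vartheta=T$.

On the same event, apply (5.1) to $\xi_p-\hat\xi_p$ and integrate by parts on unit intervals. We find
$$\|\xi_p-\hat\xi_p\|_T\le C\varepsilon\Lambda+C\|B_p-\sqrt{1-p}\,B\|_T,$$
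and (5.4) finishes the proof. $\square$

**Lemma 5.2.** *There is a path functional $\Psi$, satisfying $|\Psi(y)-\Psi(y')|\le C(1\wedge\|y-y'\|_T)$, such that*
$$|\mathbb E\Psi(\hat\xi_p)-\mathbb E\Psi(\xi)|\ge c\big(1\wedge p\sqrt{\log(1+T)}\big).$$

**Proof.** The conditional variance of $\hat\xi_p(t')$, given the past up to time $t$, is
$$V_p(t,t')=(1-p)\int_t^{t'}\Phi_p(u,t')^2g_p(u)^2\,du.$$
We first find intervals on which this variance changes to first order in $p$.

As $t\to\infty$, $V_p(t,t+D)$ tends to $v_p^2(1-e^{-2\mu_pD})$. The convergence is uniform in small $p$, and holds also for the $p$-derivative. At $p=0$, the logarithmic $p$-derivative of the limit is
$$-\gamma(1+\alpha)+\frac{4\tau\mu_0D}{e^{2\mu_0D}-1}.$$
This is strictly decreasing in $D$, so it is nonzero for $D=\frac12$ or $D=1$. For large $T$ we use the intervals $[k,k+D]\subset[0,T]$, with $k$ an integer above a fixed constant.

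For bounded $T$, one interval in $[0,1]$ is enough. Suppose that $\partial_pV_p(t,t')$ vanished at $p=0$ for all $0\le t<t'\le1$. Differentiate in $t$ and let $t'\downarrow t$. This shows that $(1-p)g_p^2$, then $\Phi_p$, and then $a_p$ have zero $p$-derivative on $[0,1]$. However,
$$\partial_pa_p\big|_{p=0}=b_0''(\zeta)\,\partial_p\zeta_p\big|_{p=0}-c_1\alpha\zeta^{\alpha-1}.$$
At $t=0$ this vanishes only if $\alpha=0$. In that case $0<\beta<1$ and $b_0''>0$, while $\partial_p\zeta_p<0$ for $t>0$. This is a contradiction.

For every $T\ge1$ we therefore have $n\ge cT$ non-overlapping intervals $[t_k,t_k']\subset[0,T]$, with lengths in $[c,1]$, having the following property. One of the processes $\xi,\hat\xi_p$ has conditional variance at least $(1+cp)^2$ times that of the other on all of these intervals. Let $\Phi$ and $V$ belong to the process with the smaller variances, and define
$$F(y)=\max_{k\le n}\frac{|y(t_k')-\Phi(t_k,t_k')y(t_k)|}{\sqrt{V(t_k,t_k')}}.$$
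For that process, $F$ is distributed as $M_n$, the maximum of the absolute values of $n$ independent standard normals. A Gaussian of given variance puts the most mass on a symmetric interval when it is centered. Successive conditioning thus shows that, for the other process, $F$ stochastically dominates $(1+cp)M_n$.

The median $m_n$ of $M_n$ is at least $c\sqrt{\log(1+T)}$. Gaussian concentration gives $\mathbb P(M_n>m_n+1)\le1-\mathcal N(1)$, so $\mathbb P(m_n\le M_n\le m_n+1)\ge\frac13$. For $\Psi=(F-m_n)^+\wedge2$, the two expectations then differ by at least $\frac13(1\wedge cpm_n)$. $\square$

**Proof of Theorem 2.2.** The upper bound follows from Lemma 5.1 and (5.2). Lemmas 5.1 and 5.2 give
$$K_T(\xi_p,\xi)\ge c\big(1\wedge p\sqrt{\log(1+T)}\big)-C(1\wedge\varepsilon\Lambda).$$
It therefore suffices to prove that $K_T(\xi_p,\xi)\ge c(1\wedge\varepsilon\Lambda)$. By monotonicity in $T$, we may assume that $\varepsilon\Lambda\le1$.

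Fix $a\in(0,1)$, and take $m=\lfloor T/L\rfloor$ consecutive intervals of length $L=a\varepsilon^2\Lambda$. Since $L\le\varepsilon$, we have $\log m\ge c\Lambda$. The increments of $-\int g_0\,dB$ over these intervals are independent centered Gaussians with variance at least $cL$. With probability tending to $1$, uniformly in $T$, one of them exceeds $c_*\sqrt a\,\varepsilon\Lambda$, where $c_*$ does not depend on $a$.

By (5.2), $\|\xi\|_T\le\varepsilon^{-3/4}$ with probability tending to $1$. On this event the drift of $\xi$ contributes $o(\varepsilon\Lambda)$ to each increment.

Take any coupling, and suppose in addition that $\|\xi_p-\xi\|_T\le1$. Then $Z_p$ stays in a fixed compact subset of $(0,\infty)$, so each step raises it by at most $Ch$. As $\zeta_p$ is Lipschitz,
$$\xi_p(t+L)-\xi_p(t)\le C(L+h)/\varepsilon\le C_*a\,\varepsilon\Lambda.$$
Choose $a$ so that $C_*a\le\frac12c_*\sqrt a$. Comparing increments shows that $1\wedge\|\xi_p-\xi\|_T\ge c\,\varepsilon\Lambda$ with probability tending to $1$. $\square$

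## 6. Stationary Distributions

To prove Theorems 2.3 and 2.4, we construct a smooth function that is invariant up to a high power of $p$ in total variation. A contraction argument then shows that its integral is close to the stationary distribution function. We begin with a moment bound for $\beta<1$.

**Lemma 6.1.** *Let $\beta<1$ and $k\ge1$. For small $p$, the stationary chain satisfies $\mathbb E|X_n|^k\le C_k$.*

**Proof.** Let $\bar w=p^{-\gamma}c_p$, $y=W/\bar w=1+sX$ and $z=y-1$. Apart from the floor, the step $\Delta$ of $y$ equals
$$2ps^2y^\alpha/\gamma\quad\text{or}\quad-2(1-p)s^2y^\beta/\gamma,$$
with probabilities $1-p$ and $p$. Take $V=z^m$ with $m\ge2$ even. The floor lies below $y=1$, so it can only decrease $V$.

With $\lambda=2p(1-p)s^2/\gamma$, we have $\mathbb E\Delta=\lambda(y^\alpha-y^\beta)$ and $\mathbb E|\Delta|=\lambda(y^\alpha+y^\beta)$. Moreover,
$$\frac{|y^\alpha-y^\beta|}{y^\alpha+y^\beta}=\tanh\frac{|\log y|}{2\gamma}\ge c(1\wedge|z|).$$
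Let $D$ be the larger of the two step sizes. Taylor's formula gives
$$PV-V\le\lambda(y^\alpha+y^\beta)\big(-c|z|^{m-1}(1\wedge|z|)+Cz^{m-2}D+CD^{m-1}\big).$$

If $y\ge\frac12$, then $D\le Cs^2y$. If $y\le\frac12$, then $\ell\le W\le\bar w$, so $D\le C(1+\bar w^\beta)/\bar w$, which tends to $0$. Hence the last factor is at most $Cs^m-cz^m$ when $|z|\le\frac12$, and at most $-c|z|^{m-1}$ otherwise. In the latter region, $y^\beta\ge c|z|^{-|\beta|}/\bar w$, because $y\ge\ell/\bar w$. By (3.1),
$$\mathbb E\big[z^m;|z|\le\tfrac12\big]+\bar w^{-1}\,\mathbb E\big[|z|^{m-1-|\beta|};|z|>\tfrac12\big]\le Cs^m.$$
Since $\bar w$ is comparable to a fixed power of $1/s$, taking $m$ large gives $\mathbb E|z|^k\le Cs^k$. $\square$

**Lemma 6.2.** *Let $I$ be a compact interval, and let $g$ be smooth with support in its interior. Let $a$ be smooth on $I$, with $A=\max_{j\le N+1}\sup_I|a^{(j)}|\le\frac12$. For $\psi\in C_c^\infty(\mathbb R)$,*
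$$\Big|\int\Big(\psi(x+a(x))-\sum_{k<N}\frac{a(x)^k}{k!}\psi^{(k)}(x)\Big)g(x)\,dx\Big|\le C_NA^N\|\psi\|_\infty\max_{j\le N}\|g^{(j)}\|_1.$$

**Proof.** The integral equals
$$\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\int\psi^{(N)}(x+ta(x))\,a(x)^Ng(x)\,dx\,dt.$$
Write $\psi^{(N)}(x+ta(x))=\big((1+ta')^{-1}\partial_x\big)^N[\psi(x+ta(x))]$, and integrate by parts $N$ times. $\square$

**Lemma 6.3.** *Suppose a real Markov chain moves from each point $x$ of a compact interval $I$ to $f_0(x)$ or $f_1(x)$, with probabilities $1-p$ and $p$. Assume that*
$$(1-p)\operatorname{Lip}_I(f_0)+p\operatorname{Lip}_I(f_1)\le1-\kappa.$$
*Let $\pi$ be a stationary distribution. Let $g$ be bounded and integrable with $\int g=1$, and let $\tilde g$ be integrable and supported in $I$. Assume that*
$$\pi(I^c)+\|g-\tilde g\|_1\le\delta,\qquad\Big|\int(P\psi-\psi)\tilde g\Big|\le\delta\|\psi\|_\infty\quad(\psi\in C_c^\infty).$$
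*Then, for all $n\ge1$,*
$$\sup_x\Big|\pi(-\infty,x]-\int_{-\infty}^xg\Big|\le(3n+\|g\|_\infty)\delta+(1+\|g\|_1)\,|I|\,\delta^{-1}(1-\kappa)^n.$$

**Proof.** Let $\Pi$ be the nearest point projection onto $I$, and define a Markov operator by $\bar P\psi=(P\psi)\circ\Pi$. The signed measure $m=\pi-g\,dx$ has total mass zero, and the hypotheses give $\|m\bar P-m\|\le3\delta$ in total variation norm.

We have $\operatorname{Lip}(\bar P\psi)\le(1-\kappa)\operatorname{Lip}(\psi)$, and $\bar P^n\psi$ takes all of its values on $I$. For Lipschitz $\psi$ with $0\le\psi\le1$, it follows that
$$|m\psi|\le3n\delta+|m\bar P^n\psi|\le3n\delta+\|m\|\,|I|\,(1-\kappa)^n\operatorname{Lip}(\psi).$$
Now bound $1_{(-\infty,x]}$ above and below by piecewise linear functions that fall from $1$ to $0$ over an interval of length $\delta$. $\square$

**Proof of Theorem 2.3.** Existence was proved in Lemma 3.1. Write
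$$a(u)=f_0(u)-u=pA(p/u),\qquad A(v)=\frac{(1+\gamma v)^{1/\gamma}-1}v=1+\frac{1-\gamma}2v+\cdots.$$
Define operators $L_j$ by the identity of formal power series in $p$
$$\psi(qu)-\psi(u)+(1-p)\sum_{k\ge1}\frac{p^{k-1}A(p/u)^k}{k!}\psi^{(k)}(u)=\sum_{j\ge0}p^jL_j\psi(u).\tag{6.1}$$
Thus
$$L_0\psi=\psi'+\psi(q\,\cdot)-\psi,\qquad L_1\psi=\tfrac12\psi''+\Big(\frac{1-\gamma}{2u}-1\Big)\psi'.$$
For $j\ge1$, $L_j$ is a differential operator with no term of order zero, whose coefficients are polynomials in $1/u$. A star will denote the adjoint with respect to Lebesgue measure.

Let $\theta=(1-q)/2$. Let $\mathcal S$ be the class of smooth functions on $\mathbb R$ that vanish on $(-\infty,0]$ and lie, with all their derivatives, in $L^1(e^{\theta u}du)$. These functions are flat at $0$ and decay exponentially. So $\mathcal S$ is closed under differentiation and under multiplication by $1/u$.

For $R\in\mathcal S$, the equation
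$$G'+G-G(\cdot/q)=R,\qquad G(0)=0,\tag{6.2}$$
is equivalent to $G=e^{-u}1_{\{u>0\}}*(G(\cdot/q)+R)$. The right side is a contraction on $L^1((0,\infty),e^{\theta u}du)$, with constant $q/(1-\theta)<1$. It is also a contraction on $L^1(0,\infty)$. So (6.2) has a unique integrable solution, and repeated differentiation shows that this solution is in $\mathcal S$.

The density $g_0$ has a finite exponential moment of order $\theta$, and $g_0=e^{-u}1_{\{u>0\}}*q^{-1}g_0(\cdot/q)$. In the same way, $g_0\in\mathcal S$ and $L_0^*g_0=0$.

Suppose that $g_0,\dots,g_{j-1}\in\mathcal S$ have been defined. Then $\sum_{i=1}^jL_i^*g_{j-i}=R_j'$ for some $R_j\in\mathcal S$. Let $G_j$ solve (6.2) with $R=R_j$, and put $g_j=G_j'$. We obtain
$$\sum_{i=0}^jL_i^*g_{j-i}=0,\qquad\int g_j=0\qquad(j\ge1).\tag{6.3}$$
For $j=1$, equation (6.2) is (2.1). If $G_1$ vanished identically, (2.1) would force $g_0=Cu^{1-\gamma}e^{-2u}$, which is not flat at $0$.

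Fix $N\ge3$. Put $g=\sum_{j<N}p^jg_j$ and $I=[p^\vartheta,p^{-\vartheta}]$, where $\vartheta=1/(N+3)$. Let $\tilde g$ be $g$ times a smooth cutoff supported in the interior of $I$, equal to $1$ on $[2p^\vartheta,p^{-\vartheta}/2]$, with derivatives bounded by powers of $1/p$. All derivatives of $g-\tilde g$ are $O(p^\infty)$ in $L^1$, even after multiplication by powers of $u$ or $1/u$. By Lemma 3.1, $\pi(I^c)=O(p^\infty)$ for every stationary $\pi$.

On $I$ we have $f_1(u)=qu$, $a=O(p)$, and $a^{(j)}=O(p^2u^{-j-1})$ for $j\ge1$. In particular $a'=O(p^{3/2})$, so the contraction hypothesis of Lemma 6.3 holds with $\kappa=(1-q)p/2$. Also $a^{(j)}=O(p)$ for $j\le N+1$.

By Lemma 6.2, we may compute $\int(P\psi-\psi)\tilde g$ from $p$ times the left side of (6.1), truncated to $k<N$, with error $O(p^N)\|\psi\|_\infty$. The truncated operator is $\sum_{j<N-1}p^jL_j$ plus $p^{N-1}$ times a differential operator whose coefficients and their derivatives are bounded on $I$ by powers of $1+1/u$. Integrating by parts and using (6.3), we get
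$$\Big|\int(P\psi-\psi)\tilde g\Big|\le Cp^N\|\psi\|_\infty.$$
Lemma 6.3, with $\delta=Cp^N$ and $n=\lceil p^{-2}\rceil$, now gives
$$\sup_u\Big|F_p(u)-\sum_{j<N}p^jG_j(u)\Big|\le Cp^{N-2}.$$
By Lemma 3.1 and the decay of the $g_j$, the same difference is at most $C(u+u^{-1})^{-2m}$. Take the geometric mean of the two bounds, with $N\ge2k+4$. The terms with $j>k$ can be absorbed into the error because $G_j\in\mathcal S$. $\square$

**Proof of Theorem 2.4.** Let $I=[-s^{-1/2},s^{-1/2}]$ and $y=1+sx$. On $I$ the floor is not reached, and $\{X_n\}$ moves by
$$f_0(x)=x+\frac{2ps}\gamma y^\alpha,\qquad f_1(x)=x-\frac{2(1-p)s}\gamma y^\beta.$$
Put $\kappa_p=2p(1-p)s^2/\gamma^2$. Since $y=1+O(\sqrt s)$ on $I$,
$$(1-p)\operatorname{Lip}_I(f_0)+p\operatorname{Lip}_I(f_1)\le1-\kappa_p(1-O(\sqrt s))\le1-\kappa_p/2.$$

The Taylor series of $(P\psi-\psi)/\kappa_p$ is
$$\sum_{k\ge1}\frac2{k!}\Big(\frac{2s}\gamma\Big)^{k-2}\Big(p^{k-1}y^{k\alpha}+(-1)^k(1-p)^{k-1}y^{k\beta}\Big)\psi^{(k)}=\sum_{j\ge0}s^jL_j\psi.\tag{6.4}$$
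Here we expand in $s$, treating $p$ as a separate variable. The $L_j$ are differential operators with no term of order zero, whose coefficients are polynomials in $(x,p)$. With
$$m_1=\frac{1-\alpha-\beta}2,\qquad m_2=2\Big(\beta-\frac p\gamma\Big),\qquad m_3=\frac{2(1-2p)}{3\gamma},$$
the first two are
$$L_0=\partial^2-x\partial,\qquad L_1=m_1x^2\partial+m_2x\partial^2-m_3\partial^3.$$

The monic Hermite polynomials satisfy $L_0^*(H_n\varphi)=-nH_n\varphi$. Start from $g_0=\varphi$. At each stage, $\sum_{i=1}^jL_i^*g_{j-i}$ is $\varphi$ times a polynomial and has integral zero, so it has no $H_0$ component. Hence (6.3) has a solution $g_j$ that is $\varphi$ times a polynomial in $(x,p)$. Since $H_n\varphi=-(H_{n-1}\varphi)'$, we have $\int_{-\infty}^xg_j=-\varphi(x)Q_j(x,p)$ for a polynomial $Q_j$. In particular,
$$L_1^*\varphi=\big(m_1H_1+(m_1+m_2-m_3)H_3\big)\varphi,\qquad Q_1=m_1+\tfrac13(m_1+m_2-m_3)(x^2-1),$$
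which is the stated formula.

Let $g=\sum_{j<N}s^jg_j$, and cut it off inside $I$ as before to obtain $\tilde g$. The cutoff errors are $O(p^\infty)$, and so is $\pi(I^c)$, by Lemma 6.1. The functions $f_i(x)-x$ and all their derivatives are $O(s)$ on $I$.

The part of (6.4) with $k<N$ equals $\sum_{j<N-2}s^jL_j$ plus $s^{N-2}$ times an operator whose coefficients and their derivatives are polynomially bounded in $x$ on $I$. Lemma 6.2 and (6.3) therefore give
$$\Big|\int(P\psi-\psi)\tilde g\Big|\le Cs^N\|\psi\|_\infty.$$
Lemma 6.3, with $n=\lceil p^{-2}s^{-2}\rceil$, yields
$$\sup_x\Big|F_p(x)-\int_{-\infty}^xg\Big|\le Cs^{N-2}p^{-2}.$$
Since $s\asymp p^\tau$, the right side is smaller than any prescribed power of $s$ when $N$ is large. The weight $(1+|x|)^{-m}$ is inserted as in the preceding proof, using Lemma 6.1. $\square$

**Proof of Corollary 2.5.** For $\beta=1$, the distribution function of $\eta_p$ is $F_p\circ u$. Apply Theorem 2.3 with $k=1$ and $m$ large.

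For $\beta<1$, (2.2) gives $\eta_p(-\infty,v_0x]=F_p\big(x(1-p)^{-\gamma(1+\alpha)/2}\big)$. By Theorem 2.4, this equals
$$\mathcal N(x)+\varphi(x)\Big(\tfrac12\gamma(1+\alpha)xp-\frac{v_0}{c_0}Q_1(x,0)p^\tau\Big)+O\Big(\frac{p^{2\tau}+p^{1+\tau}+|1+\alpha|p^2}{1+x^2}\Big).$$
The remainder is $o(p^\kappa)$ in both $L^\infty$ and $L^1$.

It remains to check that $\psi\not\equiv0$. Its two terms are odd and even, respectively, so they cannot cancel. The first is nonzero whenever $\kappa\ne\tau$. The polynomial $Q_1(\cdot,0)$ vanishes only if $\alpha+\beta=1$ and $\alpha+5\beta=-3$. This would require $\alpha=2$ and $\beta=-1$, contrary to $\alpha<\beta$. $\square$
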